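\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{url}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\numberwithin{equation}{section}

\begin{document}

\title[A short proof of the formula for the zeros]{A short proof of the asymptotic formula for the zeros of the deformed exponential function}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short, self-contained proof of Zhang's formula
\[x_n=-nq^{1-n}\bigl(1+g(q)n^{-2}+o(n^{-2})\bigr),\qquad g(q)=\sum_{k=1}^\infty\sigma(k)q^k,\]
for the zeros of $f(x)=\sum_{n\ge0}q^{n(n-1)/2}x^n/n!$, where $0<q<1$ and $\sigma$ is the sum-of-divisors function. The proof evaluates the partial fraction expansion of $f'/f$ at the critical point $x_n/q$, where $g(q)$ appears directly as a Lambert series. It needs neither estimates of alternating series nor Jacobi's triple product identity.
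\end{abstract}

\maketitle

\section*{Introduction}

Fix $0<q<1$. This note concerns the zeros of the deformed exponential function
\begin{equation}\label{fx}
f(x)=\sum_{n=0}^\infty q^{n(n-1)/2}\frac{x^n}{n!},
\end{equation}
an entire function satisfying
\[f'(x)=f(qx),\qquad f(0)=1.\]
It occurs in the enumeration of graphs and in the theory of lattice gases; see \cite{grabner,scott}.

The zeros of $f$ are negative and simple, by the work of Morris, Feldstein and Bowen \cite{morris} and of Iserles \cite{iserles}. Call them $x_1>x_2>\cdots$. Langley \cite{langley} proved that $qx_{n+1}/x_n=1+1/n+o(n^{-2})$, and hence that $x_n\sim-\gamma nq^{1-n}$ for some constant $\gamma>0$. An unpublished note of Eremenko \cite{eremenko} gives $\gamma=1$, also for complex $q$. Zhang \cite{zhang} obtained $\gamma=1$ together with the next term, which is Theorem~\ref{thm} below. He pairs the terms of the alternating series \eqref{fx} near the expected zero, proves a monotonicity property of the pairs, expands them to second order, and sums the result by Jacobi's identity. Langley's theorem then identifies the index of the zero. Wang and Zhang \cite{wang} developed this method into a complete asymptotic expansion. For small $|q|$, Kuznetsov \cite[Lemma 3]{kuznetsov} derived the formula by a fixed point iteration, again using a second-order expansion and Jacobi's identity.

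We work with the product for $f$ and do not estimate its series near the zeros. Since $x_n/q$ is a critical point, $f'/f$ vanishes there. This gives an exact relation between $x_n$ and $x_{n+1}$, with a remainder $E_n$ that is visibly bounded. Boundedness of $E_n$ and a comparison of coefficients yield the leading term. Substituting the leading term back into $E_n$ yields $g(q)$. All zeros carry their correct indices throughout. The only tools beyond calculus are the theorems of Hurwitz and Hadamard.

The starting identity $\sum_j(x_n-qx_j)^{-1}=0$ is recorded in \cite[Theorem 2]{kuznetsov}. The inequality $x_{n+1}<x_n/q$ and the existence of $\gamma$ are in Langley's paper, which we quote from \cite{zhang}. We reprove these facts, and claim no novelty for those steps, which may overlap with his argument. Our contribution is the observation that this one identity, with the coefficient comparison \eqref{coeff}, gives the whole theorem.

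\begin{theorem}[Zhang \cite{zhang}]\label{thm}
The zeros of $f$ form a strictly decreasing sequence $(x_n)_{n\ge1}$ of negative numbers, and as $n\to\infty$,
\[x_n=-nq^{1-n}\bigl(1+g(q)n^{-2}+o(n^{-2})\bigr),\qquad g(q)=\sum_{k=1}^\infty\sigma(k)q^k,\]
where $\sigma(k)=\sum_{l\mid k}l$.
\end{theorem}

The size of the extrema of $f$ is determined in \cite{zhang} up to a bounded factor. As a by-product, our argument gives the constant.

\begin{corollary}\label{coro}
Let $\phi(q)=\prod_{k\ge1}(1-q^k)$. As $n\to\infty$,
\[|f(x_n/q)|\sim\frac{\phi(q)^3}{\sqrt{2\pi}}\,n^{-3/2}e^nq^{-n(n+1)/2}.\]
\end{corollary}

\section{Proof of the results}

Implied constants depend only on $q$. We begin with the classical qualitative facts \cite{morris,iserles,langley}, and include a proof for completeness. The polynomials used in it are also known; for $q=1/2$ their real-rootedness is due to Brown and Nowakowski \cite{brown}.

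\begin{proposition}\label{zeros}
The zeros of $f$ are simple and form an infinite sequence $0>x_1>x_2>\cdots$. Moreover, $x_{n+1}<x_n/q$ for all $n\ge1$, and
\[f(x)=\prod_{j=1}^\infty\Bigl(1-\frac{x}{x_j}\Bigr).\]
\end{proposition}

\begin{proof}
By Pascal's rule, the polynomials $p_N(t)=\sum_k\binom Nk q^{k(k-1)/2}(-t)^k$ satisfy
\[p_{N+1}(t)=p_N(t)-t\,p_N(qt).\]
We claim that $p_N$ has $N$ positive zeros $t_1,\dots,t_N$ with $t_j/q<t_{j+1}$. This holds for $p_1=1-t$. Assume it for $p_N$, and put $t_0=0$, $t_{N+1}=\infty$. Then $p_N$ has sign $(-1)^j$ on $(t_j,t_{j+1})$, so the recurrence shows that $p_{N+1}$ has sign $(-1)^j$ at both $t_j$ and $t_j/q$ for $1\le j\le N$. Also $p_{N+1}(0)=1$, and $p_{N+1}$ has sign $(-1)^{N+1}$ near $+\infty$. Hence it has a zero $s_j\in(t_{j-1}/q,t_j)$ for each $1\le j\le N+1$. As $s_j/q<t_j/q<s_{j+1}$, the claim follows.

Now $p_N(-x/N)\to f(x)$ locally uniformly and $f(0)=1$, so all zeros of $f$ are negative by Hurwitz's theorem. Since $f$ has order zero and is not a polynomial, Hadamard's theorem gives infinitely many zeros and the product, with zeros repeated according to multiplicity. Let $x_1>x_2>\cdots$ be the distinct zeros. Those of $f'(x)=f(qx)$ are $x_1/q>x_2/q>\cdots$, and by Rolle's theorem at least $n$ of them exceed $x_{n+1}$. Thus $x_{n+1}<x_n/q<x_n$. In particular, $f$ and $f'$ have no common zero.
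\end{proof}

Define
\[b_n=-q^{n-1}x_n,\qquad d_n=b_{n+1}-b_n,\qquad w_n=b_n/n\qquad(n\ge1).\]
Proposition~\ref{zeros} says that $0<b_1<b_2<\cdots$, and our goal is $w_n=1+g(q)n^{-2}+o(n^{-2})$. Put $b_j=0$ for $j\le0$, and extend $d_j=b_{j+1}-b_j$ to all integers $j$. For $n,m\ge1$, the ratios
\[u_{n,m}=\frac{b_{n+1-m}}{b_n},\qquad v_{n,m}=\frac{b_n}{b_{n+1+m}}\]
lie in $[0,1]$. The proof rests on the following exact relation.

\begin{lemma}\label{key}
For every $n\ge1$,
\begin{equation}\label{rel}
\frac{b_n}{d_n}=n+E_n,\qquad\text{where}\quad E_n=\sum_{m=1}^\infty\frac{q^m(u_{n,m}-v_{n,m})}{(1-q^mu_{n,m})(1-q^mv_{n,m})}.
\end{equation}
In particular, $E_n=O(1)$.
\end{lemma}

\begin{proof}
At $x=x_n/q$ we have $f'(x)=0$ and $f(x)\ne0$. The logarithmic derivative of the product therefore gives
\[0=\frac{xf'(x)}{f(x)}=\sum_{j=1}^\infty\frac{1}{1-qx_j/x_n}=\sum_{j=1}^\infty\frac{1}{1-q^{n+1-j}b_j/b_n}.\]
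The terms with $j=n+1-m$ (for $1\le m\le n$), $j=n+1$, and $j=n+1+m$ (for $m\ge1$) are, respectively,
\[1+\frac{q^mu_{n,m}}{1-q^mu_{n,m}},\qquad-\frac{b_n}{d_n},\qquad-\frac{q^mv_{n,m}}{1-q^mv_{n,m}}.\]
Since $u_{n,m}=0$ for $m>n$, adding them gives \eqref{rel}. The $m$th term of $E_n$ is at most $q^m/(1-q)^2$ in absolute value, so $E_n$ is bounded.
\end{proof}

This already determines the leading term.

\begin{lemma}\label{lead}
As $n\to\infty$, we have $w_n\to1$ and $d_n\to1$.
\end{lemma}

\begin{proof}
By Lemma~\ref{key},
\[\frac{w_{n+1}}{w_n}=\frac{n}{n+1}\Bigl(1+\frac1{n+E_n}\Bigr)=1+O(n^{-2}),\]
so $w_n$ has a limit $\gamma\in(0,\infty)$. Compare the coefficients of $x^n$ in \eqref{fx} and in $f(x)=\prod_j(1+q^{j-1}x/b_j)$:
\[\frac{q^{n(n-1)/2}}{n!}=\sum_{1\le j_1<\dots<j_n}\ \prod_{k=1}^n\frac{q^{j_k-1}}{b_{j_k}}.\]
Writing $j_k=k+\lambda_k$ and multiplying by $q^{-n(n-1)/2}b_1\cdots b_n$, we get
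\begin{equation}\label{coeff}
w_1\cdots w_n=\sum_{0\le\lambda_1\le\dots\le\lambda_n}q^{\lambda_1+\dots+\lambda_n}\prod_{k=1}^n\frac{b_k}{b_{k+\lambda_k}}.
\end{equation}
The term $\lambda=0$ equals $1$, and every ratio $b_k/b_{k+\lambda_k}$ lies in $(0,1]$. Summing a geometric series in each of $\lambda_1,\lambda_2-\lambda_1,\dots,\lambda_n-\lambda_{n-1}$ gives
\[1\le w_1\cdots w_n\le\prod_{k=1}^n\frac1{1-q^k}<\frac1{\phi(q)}<\infty.\]
These bounds force $\gamma=1$. Finally, $d_n=nw_n/(n+E_n)\to1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm}]
The first assertion is contained in Proposition~\ref{zeros}. For the formula, write
\[n(1-u_{n,m})=\frac{n}{b_n}\sum_{j=n+1-m}^{n-1}d_j,\qquad n(1-v_{n,m})=\frac{n}{b_{n+1+m}}\sum_{j=n}^{n+m}d_j.\]
By Lemma~\ref{lead}, the numbers $d_j$ and $n/b_{n+1+m}\le n/b_n$ are bounded, so both expressions are $O(m)$ uniformly in $n$. For fixed $m$, the same lemma shows that they tend to $m-1$ and $m+1$ as $n\to\infty$. Hence $u_{n,m}\to1$, $v_{n,m}\to1$ and $n(u_{n,m}-v_{n,m})\to2$, while the $m$th term of $nE_n$ is $O(mq^m)$. By dominated convergence,
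\[\lim_{n\to\infty}nE_n=2\sum_{m=1}^\infty\frac{q^m}{(1-q^m)^2}=2\sum_{m,l\ge1}l\,q^{ml}=2g(q).\]
Now \eqref{rel} and $d_k\to1$ give
\[w_k-w_{k+1}=\frac{b_k-kd_k}{k(k+1)}=\frac{E_kd_k}{k(k+1)}=\frac{2g(q)+o(1)}{k^3}.\]
Summing over $k\ge n$ and using $w_k\to1$, we obtain $w_n=1+g(q)n^{-2}+o(n^{-2})$. Since $x_n=-nq^{1-n}w_n$, this proves the theorem.
\end{proof}

\begin{proof}[Proof of Corollary \ref{coro}]
Splitting the product for $f(x_n/q)$ at $j=n+1$, as in Lemma~\ref{key}, gives
\[|f(x_n/q)|=\frac{d_n}{b_{n+1}}\cdot\frac{n^nq^{-n(n+1)/2}}{n!}\cdot\frac{w_n^n}{w_1\cdots w_n}\cdot\prod_{m=1}^\infty(1-q^mu_{n,m})(1-q^mv_{n,m}).\]
Here $d_n/b_{n+1}\sim1/n$ and $w_n^n\to1$, and the last product tends to $\phi(q)^2$ by dominated convergence. The sum in \eqref{coeff} runs over partitions with at most $n$ parts. For a fixed partition, its inner product has a fixed number of factors different from $1$, each tending to $1$ as $n\to\infty$. Dominated convergence therefore gives $w_1\cdots w_n\to1/\phi(q)$, and Stirling's formula finishes the proof.
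\end{proof}

\end{document}
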